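\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{\mathfrak c}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$L$-orthogonality and Daugavet renormings]{$L$-orthogonality and Daugavet renormings of nonseparable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a separable Banach space contains $\ell_1$ if, and only if, its dual is isomorphic to a space with the Daugavet property. More generally, every Banach space $X$ which contains the $\ell_1$-sum of $\dens(X)$ copies of $L_1$ has an equivalent norm for which the $L$-orthogonal elements are weak-star dense in the bidual ball. We also prove that a copy of $L_1(\{0,1\}^\kappa)$ in $X$ is a rich subspace for some equivalent Daugavet norm exactly when $X$ embeds into $\ell_\infty(\kappa)$. In particular, every subspace of $\ell_\infty$ containing $L_1$ has a Daugavet renorming. Finally, we determine all the spaces $L_1(\mu)$ which are isomorphic to a space with the Daugavet property.
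\end{abstract}

\maketitle

\section{Introduction}

The presence of $\ell_1$ in a Banach space $X$ can be recognised both in the dual and in the equivalent norms of $X$. By theorems of A.~Pe\l czy\'nski \cite{pel} and J.~Hagler \cite{hag}, $X$ contains $\ell_1$ if, and only if, $X^*$ contains $L_1=L_1[0,1]$. By a theorem of G.~Godefroy \cite{god}, this happens exactly when $X$ has an equivalent octahedral norm. For separable $X$, G.~Godefroy and N.~Kalton \cite{gk} showed that octahedrality amounts to the existence of an \emph{$L$-orthogonal element}, that is, of $u\in S_{X^{**}}$ with $\|x+u\|=\|x\|+1$ for all $x\in X$.

The abundance of such elements is tied to the \emph{Daugavet property}, which requires that $\|I+T\|=1+\|T\|$ for every rank-one operator $T$ on $X$. We say that $X$ has \emph{dense $L$-orthogonal elements} if they form a weak-star dense subset of $B_{X^{**}}$. This implies the Daugavet property. The converse was proved by A.~Rueda Zoca \cite{rueda} for separable spaces and by G.~L\'opez-P\'erez and A.~Rueda Zoca \cite{lr} for density $\omega_1$, and it fails in general \cite{lr}.

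The basic isomorphic problem is to decide which Banach spaces have a \emph{Daugavet renorming}, that is, an equivalent norm with the Daugavet property. S.~Hamad \cite{ham2} recently solved it for separable spaces. His criterion shows that a separable space has a Daugavet renorming as soon as one of its subspaces does, which answers \cite[Question (8.4)]{kmrw} in that case. He also proved that separability cannot be dropped: every Banach space embeds into one with no Daugavet renorming \cite[Theorem 10.2]{ham1}. These results do not decide the most natural nonseparable cases, such as duals of separable spaces, subspaces of $\ell_\infty$ or the spaces $L_1(\mu)$. Our purpose is to obtain renorming theorems for arbitrary density, with $L$-orthogonality as the main tool.

Section \ref{sec:prel} collects the preliminary material. In Section \ref{sec:main} we first prove that a space $X$ containing the $\ell_1$-sum of $\dens(X)$ copies of $L_1$ can be renormed to have dense $L$-orthogonal elements (Theorem \ref{theo:sum}). This adds a new condition to the classical equivalences above: a separable space contains $\ell_1$ if, and only if, its dual has a Daugavet renorming (Theorem \ref{theo:dual}). Next we consider subspaces which may be much smaller than $X$. We prove that a copy of $L_1(\{0,1\}^\kappa)$ in $X$, complemented or not, can be made rich by a renorming if, and only if, $X$ embeds into $\ell_\infty(\kappa)$ (Theorem \ref{theo:rich}). Thus every subspace of $\ell_\infty$ containing $L_1$ has a Daugavet renorming. It also follows that having a Daugavet renorming is not a Lipschitz invariant (Example \ref{exam:sums}).

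In Section \ref{sec:L1} we solve the renorming problem for all the spaces $L_1(\mu)$. The answer is an inequality between the number of atoms and the Maharam types of the atomless part (Theorem \ref{theo:L1}). It shows that the cardinal restriction in Theorem \ref{theo:dual} is optimal.

\section{Preliminaries}\label{sec:prel}

All Banach spaces are real. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere, and $\cc=2^\omega$. Unless otherwise stated, subspaces are closed, and ``contains'' and ``embeds'' are meant isomorphically. The letter $\kappa$ denotes an infinite cardinal. For a topological space $K$, $C_b(K)$ is the space of bounded continuous functions with the supremum norm. A \emph{$\pi$-base} of $K$ is a family of non-empty open sets such that every non-empty open set contains one of them.

A space $X$ has the Daugavet property if, and only if,
\begin{equation}\label{eq:DP}
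\sup_{y\in W}\|x+y\|=\|x\|+1
\end{equation}
for every $x\in X$ and every slice $W$ of $B_X$ \cite{kssw}. In that case \eqref{eq:DP} also holds for convex combinations of slices and for non-empty relatively weakly open sets $W$. Moreover, for each finite-dimensional $E\subseteq X$ and $\delta>0$, the points $y$ such that $\|x+sy\|\geq(1-\delta)(\|x\|+|s|)$ for all $x\in E$, $s\in\mathbb R$ are weakly dense in $B_X$ (see \cite{shv,kmrw}). Spaces with the Daugavet property contain $\ell_1$ and fail the Radon--Nikod\'ym property (RNP), and the property is stable under $\ell_1$-sums (see \cite{kssw}).

A subspace $Z$ of $X$ is \emph{rich} if every subspace $Y$ with $Z\subseteq Y\subseteq X$ has the Daugavet property. By \cite[Theorem 5.12]{ksw} this agrees with the usual definition. We will use the following result.

\begin{theorem}[\cite{ksw}]\label{theo:ksw}
If $X$ has the Daugavet property and $X/Z$ has the RNP or does not contain $\ell_1$, then $Z$ is rich in $X$.
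\end{theorem}

The next reformulation is essentially contained in \cite{ksw}.

\begin{lemma}\label{lemma:R}
A subspace $Z$ is rich in $X$ if, and only if, for all $x,y\in X$ with $\|y\|<1$, $\varphi\in X^*$ and $\eps>0$ there is $y'\in y+Z$ such that
$$\|y'\|<1,\qquad \varphi(y')>\varphi(y)-\eps,\qquad \|x+y'\|>\|x\|+1-\eps.$$
\end{lemma}

\begin{proof}
The condition gives \eqref{eq:DP} for the slices of every intermediate space. Conversely, if $Y=Z+\spann\{x,y\}$ has the Daugavet property, there is a net $(y_\alpha)$ in $B_Y$ converging weakly to $y$ with $\|x+y_\alpha\|\to\|x\|+1$. As $Y/Z$ is finite-dimensional, there are $y_\alpha'\in y+Z$ with $\|y'_\alpha-y_\alpha\|\to0$. Take $y'=(1-s)y'_\alpha+sy$, with $s>0$ small and then $\alpha$ large.
\end{proof}

A space $Z$ is \emph{$L$-embedded} if $Z^{**}=Z\oplus_1Z_s$ for some subspace $Z_s$. Every $L_1(\mu)$ is $L$-embedded. If $Z$ and its subspace $Y$ are both $L$-embedded, then by \cite[Theorem IV.1.2]{hww}
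\begin{equation}\label{eq:Li}
Y^{\perp\perp}=Y\oplus_1(Y^{\perp\perp}\cap Z_s).
\end{equation}

The following lemma carries the $L$-orthogonality of $Z_s$ over to any superspace of $Z$. It is a variant of the Baire category renormings of superspaces in \cite{kssw,shv}.

\begin{lemma}\label{lemma:lift}
Let $Z$ be $L$-embedded and let $J:Z\to X$ be an isomorphic embedding. There is a weak-star compact set $K_0\subseteq X^*$ with $J^*(K_0)=B_{Z^*}$ such that:
\begin{enumerate}
\item $K_0$ has a $\pi$-base of cardinality at most $\dens(Z)$.
\item $\sup_{f\in V}d(J^*f)=\|d\|$ for every $d\in Z_s$ and every non-empty relatively open $V\subseteq K_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem and Zorn's lemma there is a minimal weak-star compact set $K_0$ with $J^*(K_0)=B_{Z^*}$. Given $V$, the set $O=B_{Z^*}\setminus J^*(K_0\setminus V)$ is relatively open, it is non-empty by minimality, and $K_0\cap(J^*)^{-1}(O)\subseteq V$. Hence the preimages of the members of a base of $B_{Z^*}$ form a $\pi$-base, which gives (1).

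For (2), take $h\in O$ and $\psi\in B_{(Z_s)^*}$ with $\psi(d)=\|d\|$. The functional $z+s\mapsto h(z)+\psi(s)$ on $Z\oplus_1Z_s$ has norm at most one. By Goldstine's theorem there is a net $(h_\alpha)$ in $B_{Z^*}$ with $h_\alpha\to h$ weak-star and $d(h_\alpha)\to\|d\|$. Eventually $h_\alpha\in O\subseteq J^*(V)$.
\end{proof}

We say that $Z$ has \emph{property $(D_\kappa)$} if $\dens(Z)\leq\kappa$ and, given $A\subseteq Z$ and $G\subseteq Z^*$ of cardinality less than $\kappa$, $a\in B_Z$ and $\delta>0$, there are $a_1,\dots,a_n\in B_Z$ such that:
\begin{itemize}
\item[(D1)] $\dist(a,\co\{a_1,\dots,a_n\})<\delta$;
\item[(D2)] $|g(a_i-a)|<\delta$ for all $g\in G$ and all $i$;
\item[(D3)] $\|z+sa_i\|\geq(1-\delta)(\|z\|+|s|)$ for all $z\in\spann A$, $s\in\mathbb R$ and all $i$.
\end{itemize}
Other transfinite forms of the Daugavet property are studied in \cite{almr}.

\begin{lemma}\label{lemma:D}
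Every separable space with the Daugavet property has $(D_\omega)$, and $L_1(\{0,1\}^\kappa)$ has $(D_\kappa)$.
\end{lemma}

\begin{proof}
In the first case $a$ lies in the weak closure of the set of points of $B_Z$ satisfying (D2) and (D3), so Mazur's theorem gives (D1).

In the second case we may assume $\kappa>\omega$. The functions in $A\cup G\cup\{a\}$ depend on fewer than $\kappa$ coordinates, so we can choose $m+1$ further coordinates. Let $C_1,\dots,C_{2^m}$ be the cylinders determined by the first $m$ of them, and let $r$ be the Rademacher function of the last one. Choose $c\geq0$ with $\|a\pm cr\|=1$. The norm-one functions $2^m\chi_{C_j}(a\pm cr)$ have average $a$, and each $g\in G$ takes the value $g(a)$ on them. They satisfy (D3) when $2^{1-m}\leq\delta$.
\end{proof}

\section{Main results}\label{sec:main}

We begin with a renorming which produces $L$-orthogonal elements at any density. We write $\ell_1(\Gamma,L_1)$ for the $\ell_1$-sum of copies of $L_1$ indexed by $\Gamma$.

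\begin{theorem}\label{theo:sum}
Let $X$ be a Banach space which contains $\ell_1(\Gamma,L_1)$, where $\Gamma$ is infinite and $|\Gamma|=\dens(X)$. Then $X$ has an equivalent norm with dense $L$-orthogonal elements. In particular, $X$ has a Daugavet renorming.
\end{theorem}

The new norm will be a quotient norm. Quotients were used before to renorm certain separable direct sums (see the introduction of \cite{ham2}), and the Daugavet property of $L$-embedded quotients was obtained from their singular parts in \cite{bm}. Here the subspace need not be complemented, and $X$ need not be isomorphic to an $L$-embedded space.

\begin{proof}
Put $L=\ell_1(\Gamma,L_1)$, so that $L^{**}=L\oplus_1L_s$. Let $\mathbf 1_\gamma$ be the constant function one in the $\gamma$-th summand. The closed span $R$ of these vectors is isometric to $\ell_1(\Gamma)$. Let $q:L\to Z=L/R$ be the quotient map. By \eqref{eq:Li}, $Z$ is $L$-embedded with $Z_s=q^{**}(L_s)$.

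For a finite set $F\subseteq\Gamma$, let $\pi_F$ be the natural $L$-projection of $L$ onto the summands in $F$, and write $d_F=\pi_F^{**}d$. If $d\in L_s$ then $d_F\in L_s$, because $L$-projections commute. Since $\pi_F(R)$ is finite-dimensional, $\pi_F^{**}(R^{\perp\perp})\subseteq L$. So $\|d-\rho\|\geq\|d_F-\rho_F\|\geq\|d_F\|$ for $\rho\in R^{\perp\perp}$, that is,
\begin{equation}\label{eq:dF}
\|q^{**}d\|\geq\|d_F\|\qquad(d\in L_s).
\end{equation}

The space $Z$ is isomorphic to the subspace of $L$ formed by the functions with mean zero in each summand. Hence there is an isomorphic embedding $J:Z\to X$. Take $K_0$ from Lemma \ref{lemma:lift} and define
$$|x|=\max_{f\in K_0}|f(x)|+\dist(x,JZ).$$
This is an equivalent norm, as the first term is a continuous seminorm which takes the value $\|z\|$ at $Jz$. Its dual ball contains $\pm f+\psi$ whenever $f\in K_0$ and $\psi\in B_{X^*}$ vanishes on $JZ$. Apply Lemma \ref{lemma:lift}(2) to an open subset of $K_0$ on which $f(x)$, or $-f(x)$, is close to $\max_{K_0}|f(x)|$. We obtain, for the bidual norm,
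\begin{equation}\label{eq:amb}
|x+J^{**}s|\geq|x|+\|s\|\qquad(x\in X,\ s\in Z_s).
\end{equation}

Let $\{x_\gamma:\gamma\in\Gamma\}$ be dense in the unit ball of $|\cdot|$. Define $S,T:L\to X$ by
$$S\ell=\sum_{\gamma\in\Gamma}\Big(\int_0^1\ell_\gamma\Big)x_\gamma,\qquad T=2Jq+S.$$
Then $|S\ell|\leq\|\ell\|$ and $T\mathbf 1_\gamma=x_\gamma$. Therefore $T$ is onto, and $N(x)=\inf\{\|\ell\|:T\ell=x\}$ is an equivalent norm with $N\leq|\cdot|$. We also write $N$ for its bidual norm, whose unit ball is $T^{**}(B_{L^{**}})$.

Let $M$ be the linear space of all $y\in L_s$ such that $y=y_F$ for some finite $F$. We claim that
\begin{equation}\label{eq:orth}
N(x+T^{**}y)=N(x)+\|y\|\qquad(x\in X,\ y\in M).
\end{equation}
Only the inequality $\geq$ needs proof. Let $y=y_F$, and choose $\ell\in L$ and $s\in L_s$ with
$$x+T^{**}y=T^{**}(\ell+s),\qquad \|\ell\|+\|s\|=N(x+T^{**}y).$$
For $d=s-y\in L_s$ we have $x-T\ell-2J^{**}q^{**}d=S^{**}d$. By \eqref{eq:dF} and \eqref{eq:amb},
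$$|x-T\ell|+2\|d_F\|\leq|S^{**}d|\leq\|d\|.$$
On the other hand,
$$\|s\|=\|y+d_F\|+\|d-d_F\|\geq\|y\|+\|d\|-2\|d_F\|.$$
Thus $|x-T\ell|\leq\|s\|-\|y\|$, and so
$$N(x)\leq\|\ell\|+|x-T\ell|\leq N(x+T^{**}y)-\|y\|.$$
This proves \eqref{eq:orth}.

Every set of positive measure in one of the summands carries a positive norm-one element of $L_s$. Hence $B_M$ is norming for $L^*$, so it is weak-star dense in $B_{L^{**}}$. Since $M$ is infinite-dimensional, the same is true of $S_M$. Consequently $T^{**}(S_M)$ is weak-star dense in the bidual ball of $N$, and by \eqref{eq:orth} it consists of $L$-orthogonal elements.
\end{proof}

We can now characterise the presence of $\ell_1$ through the Daugavet property.

\begin{theorem}\label{theo:dual}
Let $X$ be a Banach space with $\dens(X^*)\leq\cc$, for instance a separable one. The following are equivalent:
\begin{enumerate}
\item $X$ contains $\ell_1$.
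\item $X$ has an equivalent octahedral norm.
\item $X^*$ has a Daugavet renorming.
\item $X^*$ has an equivalent norm with dense $L$-orthogonal elements.
\end{enumerate}
If $X$ is separable and contains $\ell_1$, then each of $X^*,X^{**},X^{***},\dots$ has an equivalent norm with dense $L$-orthogonal elements.
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) is \cite[Theorem II.4]{god}, and (4) implies (3). If $X$ does not contain $\ell_1$, then $X^*$ is strongly regular \cite{ggms}: each of its non-empty bounded closed convex subsets has convex combinations of slices of arbitrarily small diameter. By \eqref{eq:DP} this excludes (3).

For the rest we recall an argument going back to \cite{pel,hag}. Suppose that $Y$ contains $\ell_1(\kappa)$, and let $C=C(\{0,1\}^\kappa\times[0,1])$. A quotient map from $\ell_1(\kappa)$ onto $C$ extends to an operator from $Y$ into the injective space $C^{**}$. The adjoint of this operator is bounded below on $C^*$. Moreover $C^*$ contains the $\ell_1$-sum of the spaces $L_1(\delta_s\otimes m)$, $s\in\{0,1\}^\kappa$, where $m$ is Lebesgue measure. So $Y^*$ contains $\ell_1(2^\kappa,L_1)$.

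With $\kappa=\omega$, Theorem \ref{theo:sum} now gives (1)$\Rightarrow$(4). If in addition $\dens(Y)=\kappa$, then $\dens(Y^*)=2^\kappa$, so Theorem \ref{theo:sum} applies to $Y^*$. As $Y^*$ contains $\ell_1(2^\kappa)$, the last assertion follows by induction.
\end{proof}

The norms in (3) cannot in general be dual norms, since the Daugavet property passes to preduals and $X=\ell_1$ has the RNP.

\begin{remark}
There is a local counterpart. Let $X$ be separable and let $\mathcal U$ be a free ultrafilter on $\mathbb N$. Then the ultrapower $X_{\mathcal U}$ has a Daugavet renorming if, and only if, $X$ contains the spaces $\ell_1^n$ uniformly. The condition is necessary because $X_{\mathcal U}$ must contain $\ell_1$. For the converse, let $E_n$ be the $n$-th dyadic conditional expectation on $L_1$. Then $X_{\mathcal U}$ contains the ultraproduct of the spaces $\ell_1^n(E_nL_1)$. For $s\in(0,1]$, placing $E_nf$ in the coordinate $\lceil ns\rceil$ defines a copy of $L_1$ in this ultraproduct, and these copies span $\ell_1(\cc,L_1)$. Since $X_{\mathcal U}$ has cardinality $\cc$, Theorem \ref{theo:sum} applies.
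\end{remark}

We turn to subspaces whose density may be smaller than that of $X$. A rich subspace controls both the size of $X$ and its $L$-orthogonal elements.

\begin{proposition}\label{prop:nec}
Let $Z$ be a rich subspace of $X$ with $\dens(Z)\leq\kappa$. Then $X$ is isometric to a subspace of $\ell_\infty(\kappa)$. If $\kappa\leq\omega_1$, then $X$ has dense $L$-orthogonal elements.
\end{proposition}

\begin{proof}
Let $\|x\|<1$ and $\eps>0$. Lemma \ref{lemma:R} with $y=-x$ gives $z=x+y'\in Z$ such that
\begin{equation}\label{eq:supp}
\|z-x\|<1,\qquad\|z\|>\|x\|+1-\eps.
\end{equation}
If $f\in B_{X^*}$ and $f(z)>\|x\|+1-\eps$, then $f(x)>\|x\|-\eps$. So every subset of $B_{X^*}$ which norms $Z$ also norms $X$. There is such a set of cardinality at most $\kappa$, and the first assertion follows.

Now let $\kappa\leq\omega_1$, let $W\subseteq B_{X^{**}}$ be non-empty and relatively weak-star open, and pick $y\in W\cap B_X$. The space $Y=Z+\mathbb Ry$ has the Daugavet property. By \cite[Theorem 3.2]{rueda} or \cite[Theorem 3.6]{lr}, there is a norm-one $u\in W\cap Y^{\perp\perp}$ which is $L$-orthogonal to $Y$. For $x$ and $z$ as in \eqref{eq:supp},
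$$\|x+u\|\geq\|z+u\|-\|z-x\|>\|x\|+1-\eps.$$
Hence $\|x+u\|=\|x\|+1$ when $\|x\|<1$, and this equality passes to positive multiples of $x$.
\end{proof}

Particular nonseparable spaces with separable rich subspaces were given in \cite[Section 3]{kkw}. Our second main result shows that the embedding in Proposition \ref{prop:nec} is the only obstruction.

\begin{theorem}\label{theo:rich}
Let $Z$ be a subspace of a Banach space $X$. Assume one of the following:
\begin{itemize}
\item[(a)] $Z$ is isomorphic to $L_1(\{0,1\}^\kappa)$.
\item[(b)] $\kappa=\omega$ and $Z$ is isomorphic to a separable $L$-embedded space with the Daugavet property.
\item[(c)] $\kappa=\omega$, $Z$ is complemented in $X$, and $Z$ is isomorphic to a separable space with the Daugavet property.
\end{itemize}
Then $X$ has an equivalent norm for which $Z$ is rich if, and only if, $X$ embeds into $\ell_\infty(\kappa)$.
\end{theorem}

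The proof rests on the construction of a norm on $Z\oplus C_b(K)$. The device of adding functionals which agree with earlier ones on all the vectors used so far also appears in \cite[Section 4]{ham2}. The point here is that $\kappa$ steps take care of all the vectors of $C_b(K)$, whose density may be $2^\kappa$.

\begin{lemma}\label{lemma:norm}
Let $Z$ have $(D_\kappa)$, and let $K$ be a non-empty topological space with a $\pi$-base $\mathcal V$ such that $K\in\mathcal V$ and $|\mathcal V|\leq\kappa$. There are a dense linear subspace $Z_0\subseteq Z$ and a set $\mathcal F\subseteq6B_{Z^*}\times\{1,2\}\times\mathcal V$ such that
$$N(z,e)=\sup\{|g(z)+\theta e(t)|:(g,\theta,U)\in\mathcal F,\ t\in U\}$$
defines a norm on $Z\oplus C_b(K)$ with the following properties.
\begin{enumerate}
\item $\max\{\|z\|+\|e\|,2\|e\|\}\leq N(z,e)\leq6\|z\|+2\|e\|$.
\item Given $z\in Z_0$, $e,e'\in C_b(K)$ and $\eps>0$, there are $(g,\theta,U)\in\mathcal F$ and a sign $\sigma$ such that $\osc_Ue<\eps/4$ and
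$$\sigma(g(z)+\theta e'(t))>N(z,e')-\eps\qquad(t\in U).$$
\item Let $N(z,e)<1$, $\varphi\in Z^*$, $\eps>0$, and let $A\subseteq Z_0$ be finite. For $k=1,\dots,p$ let $\sigma_k$ be a sign and let $(g_k,\theta_k,U_k)\in\mathcal F$ satisfy $\osc_{U_k}e<\eps/4$. Then there are $z'\in Z_0$ and $(g_k',\theta_k,U_k)\in\mathcal F$ such that
\begin{equation}\label{eq:conf}
N(z',e)<1,\qquad\varphi(z')>\varphi(z)-\eps,\qquad g_k'|_A=g_k|_A\quad(k\leq p),
\end{equation}
and $\sigma_k(g_k'(z')+\theta_ke(t))>1-\eps$ for all $k\leq p$ and $t\in U_k$.
\end{enumerate}
In particular, $Z$ is rich in $(Z\oplus C_b(K),N)$.
\end{lemma}

\begin{proof}
Let $D=\{b_\alpha:\alpha<\kappa\}$ be dense in $B_Z$, and let $\{h_\alpha:\alpha<\kappa\}\subseteq B_{Z^*}$ be a symmetric set which norms $Z$. We construct increasing families of sets $\mathcal F_\alpha$ of triples and $A_\alpha\subseteq Z$, for $\alpha<\kappa$. We start with $\mathcal F_0=\{(0,2,K)\}$ and $A_0=\emptyset$, add finitely many elements at each step, and take unions at limit ordinals. Thus all these sets have cardinality less than $\kappa$. The first component of each triple will have norm strictly less than $6$. At the end we put $\mathcal F=\bigcup_\alpha\mathcal F_\alpha$ and $Z_0=\spann\bigcup_\alpha A_\alpha$.

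A \emph{task} consists of a triple $(g,\theta,U)\in\mathcal F$, a set $V\in\mathcal V$ with $V\subseteq U$, a point $a\in D$ and a number $m\in\mathbb N$. There are at most $\kappa$ tasks. By the usual bookkeeping we treat at most one task at each step $\alpha$, with its triple in $\mathcal F_\alpha$, so that every task is treated at an unbounded set of steps.

At step $\alpha$ we always add $b_\alpha$ to $A_\alpha$ and the triple $(h_\alpha,1,K)$, called a \emph{root}, to $\mathcal F_\alpha$. To treat a task, choose $0<\delta\leq1/m$ with $\max\{\|g\|,5\}<6(1-\delta)$. Apply $(D_\kappa)$ to $A_\alpha\cup\{a\}$, the set of first components of $\mathcal F_\alpha$, $a$ and $\delta$, and get $a_1,\dots,a_n$. By (D3) and the Hahn--Banach theorem there are $f_1,\dots,f_n\in Z^*$ with
$$\|f_i\|<6,\qquad f_i=g\ \text{ on }A_\alpha\cup\{a\},\qquad f_i(a_i)=5.$$
We add $a,a_1,\dots,a_n$ to $A_\alpha$. We also add the triples $(f_i,\theta,V)$, called \emph{children} of $(g,\theta,U)$, to $\mathcal F_\alpha$. This defines $A_{\alpha+1}$ and $\mathcal F_{\alpha+1}$.

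A child created after step $\alpha$ agrees with its parent on $A_{\alpha+1}$, has the same $\theta$, and its open set lies inside that of its parent. Every triple has finitely many ancestors. Hence:
\begin{itemize}
\item[$(*)$] If $z\in\spann A_{\alpha+1}$, the supremum defining $N(z,e)$ may be taken over $\mathcal F_{\alpha+1}$ and the roots only.
\end{itemize}

The roots and the triple $(0,2,K)$ give the lower estimate in (1), and the upper one is clear. For (2), choose a triple, a point of its open set and a sign which nearly attain $N(z,e')$. By continuity there is $V\in\mathcal V$ inside that open set on which both required inequalities hold. Now take a child with open set $V$, created at a step $\alpha$ with $z\in\spann A_\alpha$.

To prove (3), fix $0<\beta\leq\eps/2$ with $N(z,e)<1-\beta$, and put $\eta=\beta/13$. A \emph{configuration} consists of $z'\in Z$ and triples $(g_k',\theta_k,U_k)\in\mathcal F$ satisfying \eqref{eq:conf} and
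$$s_k:=\inf_{t\in U_k}\sigma_k(g_k'(z')+\theta_ke(t))>-1+\beta\qquad(k\leq p).$$
The initial data form a configuration. Let $\Sigma\leq p$ be the supremum of $\sum_ks_k$ over all configurations, and choose one with $\sum_ks_k>\Sigma-\eta/4$. By (1), the number $\rho=\max\{1/2,\|z'\|\}$ satisfies $\rho+\|e\|<1$. All the conditions on $z'$ are open. So, keeping this $\rho$, we may perturb $z'$ and assume that $z'=\rho a$ with $a\in D$. In particular $z'\in Z_0$, and it remains to show that $s_k>1-\eps$ for every $k$.

Suppose that $s_k\leq1-\eps$ for some $k$. As $\osc_{U_k}(\theta_ke)<\eps/2$, we have
\begin{equation}\label{eq:room}
|g_k'(z')+\theta_ke(t)|\leq1-\beta\qquad(t\in U_k).
\end{equation}
Since $2\|e\|<1$, it follows that $|g_k'(z')|\leq2$, and so $|g'_k(a)|\leq4$. Let $m$ be large, and consider the task given by $(g_k',\theta_k,U_k)$, $U_k$, $a$ and $m$. It is treated at some step $\alpha$ for which $A\subseteq\spann A_\alpha$ and the $p$ triples of the configuration belong to $\mathcal F_\alpha$. Let $a_i$ and $f_i$ be the vectors and functionals of that step. By (D1) there is $i$ with $\varphi(a_i-a)\geq-\|\varphi\|/m$. Put
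$$z''=z'+\eta\rho(a_i-a)=\rho\big((1-\eta)a+\eta a_i\big)\in\spann A_{\alpha+1}.$$
We estimate $N(z'',e)$ by $(*)$.
\begin{itemize}
\item The triples in $\mathcal F_\alpha$ contribute at most $N(z',e)+1/m$, by (D2).
\item The children created at step $\alpha$ agree with $g_k'$ at $z'$. By \eqref{eq:room} they contribute at most $1-\beta+12\eta<1$.
\item The roots contribute at most $\|z''\|+\|e\|\leq\rho+\|e\|<1$.
\end{itemize}
Replace $z'$ by $z''$ and $g_k'$ by $f_i$. Then $s_k$ increases by $\eta\rho(5-g_k'(a))\geq\eta/2$, while by (D2) each of the other $s_l$ changes by at most $1/m$. If $m$ is large enough, the result is a configuration whose sum exceeds $\Sigma$. This contradiction proves (3).

Finally, (2) and (3) with $p=1$ give the condition of Lemma \ref{lemma:R} for every $x\in Z_0\oplus C_b(K)$, and hence for every $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:rich}]
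Necessity is Proposition \ref{prop:nec}. Assume that $X$ embeds into $\ell_\infty(\kappa)$. In case (c), $X$ is identified with a subspace of $Z\oplus C_b(\mathbb N)$ containing $Z$, and Lemmas \ref{lemma:D} and \ref{lemma:norm} give the norm.

In cases (a) and (b) we give $Z$ its $L$-embedded norm with property $(D_\kappa)$, and write $J:Z\to X$ for the inclusion. Choose a symmetric family $\{\varphi_\xi:\xi<\kappa\}\subseteq X^*$ such that $\sup_\xi|\varphi_\xi(\cdot)|$ is an equivalent norm and $\|J^*\varphi_\xi\|\leq1$. Take $K_0$ from Lemma \ref{lemma:lift} and put $K=\kappa\times K_0$, with $\kappa$ discrete. This space has a $\pi$-base of cardinality at most $\kappa$. The formula
$$x(t)=\varphi_\xi(x)+7f(x),\qquad t=(\xi,f)\in K,$$
embeds $X$ isomorphically into $C_b(K)$. Put $\hat t=J^*(\varphi_\xi+7f)$, so that $(Jz)(t)=\hat t(z)$ and $\|\hat t\|\leq8$. By Lemma \ref{lemma:lift}(2),
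\begin{equation}\label{eq:fat}
\sup_{t\in U}d(\hat t)\geq6\|d\|\qquad(d\in Z_s,\ U\subseteq K\text{ open and non-empty}).
\end{equation}
Take $Z_0$, $\mathcal F$ and $N$ from Lemma \ref{lemma:norm}, and define
$$\tn x=\inf_{z\in Z}N(z,x-Jz)\qquad(x\in X).$$
This is the quotient norm for the map $(z,e)\mapsto Jz+e$ from $Z\oplus X$ onto $X$, so it is an equivalent norm.

We verify the condition of Lemma \ref{lemma:R}. Let $x,y\in X$ with $\tn y<1$, $\varphi\in X^*$ and $\eps>0$. Write $y=Jz_0+e$ with $N(z_0,e)<1$. Call $z\in Z$ \emph{admissible} if $N(z,e)<1$ and $\varphi(Jz)>\varphi(Jz_0)-\eps$. It is enough to find an admissible $z$ with $\tn{x+Jz+e}\geq\tn x+1-4\eps$. Suppose that there is none.

We construct by induction vectors $v_n\in Z_0$, admissible vectors $z_n\in Z_0$, vectors $u_n\in Z$, signs $\sigma_n$ and triples $(g_{k,n},\theta_k,U_k)\in\mathcal F$ for $k\leq n$. They will satisfy $\osc_{U_k}e<\eps/4$ and, for $k\leq m\leq n$ and $t\in U_k$,
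\begin{gather}
\sigma_k\big((g_{k,n}-\theta_k\hat t)(v_k)+\theta_kx(t)\big)>\tn x-\eps,\label{eq:i}\\
\sigma_k\big(g_{k,n}(z_m)+\theta_ke(t)\big)>1-\eps,\label{eq:ii}\\
N(z_n+u_n,\,e+x-Ju_n)<\tn x+1-4\eps.\label{eq:iii}
\end{gather}
At step $n$ the vector $v_n\in Z_0$ can be prescribed freely. Since $N(v_n,x-Jv_n)\geq\tn x$, Lemma \ref{lemma:norm}(2) provides $\sigma_n$ and a new triple satisfying \eqref{eq:i}. Apply Lemma \ref{lemma:norm}(3) to $(z_0,e)$, $J^*\varphi$, the $n$ current triples and $A=\{v_1,\dots,v_n,z_1,\dots,z_{n-1}\}$. This gives $z_n$ and the functionals $g_{k,n}$. Our assumption then gives $u_n$.

We prescribe the $v_n$ so that their closure contains an $L$-embedded subspace $Y\subseteq Z$ to which all the $u_n$ belong. If $Z$ is separable, take $Y=Z$ and a dense sequence $(v_n)$. If $Z=L_1(\{0,1\}^\kappa)$, choose along the way increasing countable sets $I_n\subseteq\kappa$ such that $u_n$ depends only on the coordinates in $I_n$. A diagonal enumeration ensures that the closure of $\{v_n:n\in\mathbb N\}$ contains every $L_1(\{0,1\}^{I_n})$. Then it contains $Y=L_1(\{0,1\}^{I})$, where $I=\bigcup_nI_n$.

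By \eqref{eq:iii} the sequence $(u_n)$ is bounded. By \eqref{eq:Li} it has a weak-star cluster point $v+d$ with $v\in Y$ and $d\in Z_s$. Choose $k$ with $\|v-v_k\|<\eps/22$, and let $g\in6B_{Z^*}$ be a weak-star cluster point of $(g_{k,n})_n$. Fix $t\in U_k$. The functional $(z,e')\mapsto\sigma_k(g(z)+\theta_ke'(t))$ is dominated by $N$. So \eqref{eq:ii} and \eqref{eq:iii} yield
$$\sigma_k\big((g-\theta_k\hat t)(u_n)+\theta_kx(t)\big)\leq\tn x-3\eps\qquad(n\geq k),$$
and the same inequality holds with $v+d$ in place of $u_n$. On the other hand, \eqref{eq:i} and $\|g-\theta_k\hat t\|\leq22$ give
$$\sigma_k\big((g-\theta_k\hat t)(v)+\theta_kx(t)\big)\geq\tn x-2\eps.$$
Subtracting, we get $\sigma_kd(g-\theta_k\hat t)\leq-\eps$ for every $t\in U_k$. However, \eqref{eq:fat} applied to $-\sigma_kd$ shows that
$$\sup_{t\in U_k}\sigma_kd(g-\theta_k\hat t)\geq-6\|d\|+6\theta_k\|d\|\geq0.$$
This contradiction completes the proof.
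\end{proof}

Combining Theorem \ref{theo:rich} with Proposition \ref{prop:nec} and Theorem \ref{theo:ksw}, we obtain the following.

\begin{theorem}\label{theo:linf}
\begin{enumerate}
\item Every subspace of $\ell_\infty$ which contains $L_1$ has an equivalent norm with dense $L$-orthogonal elements, and so with the Daugavet property.
\item Let $Z$, $X$ and $\kappa$ be as in Theorem \ref{theo:rich}, and assume that $X/Z$ has the RNP or does not contain $\ell_1$. Then $X$ has a Daugavet renorming if, and only if, $X$ embeds into $\ell_\infty(\kappa)$.
\end{enumerate}
\end{theorem}

\begin{example}\label{exam:sums}
Let $Z$ be any separable space with the Daugavet property. Then $Z\oplus\ell_1(\cc)$ has a Daugavet renorming. The spaces $Z\oplus\ell_2(\omega_1)$ and $Z\oplus c_0(\omega_1)$ have none, because countably many functionals cannot separate their points. So the phenomenon discovered in \cite{ham1} occurs at density $\omega_1$.

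By \cite{al}, some subspace $E$ of $\ell_\infty$ is Lipschitz isomorphic to $c_0(\cc)$. Thus $Z\oplus E$ and $Z\oplus c_0(\cc)$ are Lipschitz isomorphic, and only the first of them has a Daugavet renorming.
\end{example}

\section{Daugavet property and $L_1(\mu)$ spaces}\label{sec:L1}

In its usual norm, $L_1(\mu)$ has the Daugavet property only if it has no atoms. The isomorphic answer is quite different. By Maharam's theorem (see \cite{lacey}), every $L_1(\mu)$ is isometric to a space
\begin{equation}\label{eq:mah}
X=\ell_1(\Gamma)\oplus_1\Big(\bigoplus_{i\in I}L_1(\{0,1\}^{\kappa_i})\Big)_{\ell_1},
\end{equation}
where the $\kappa_i$ are infinite cardinals and $\Gamma$ or $I$ may be empty.

\begin{theorem}\label{theo:L1}
A non-zero space $X$ as in \eqref{eq:mah} has a Daugavet renorming if, and only if,
$$|\Gamma|\leq\sum_{i\in I}2^{\kappa_i}.$$
In that case $X$ is $6$-isomorphic to a space with the Daugavet property.
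\end{theorem}

\begin{proof}
Put $Z_i=L_1(\{0,1\}^{\kappa_i})$ and $\lambda=\sum_i2^{\kappa_i}$. If $|\Gamma|\leq\lambda$, split $\Gamma$ into sets $\Gamma_i$ with $|\Gamma_i|\leq2^{\kappa_i}$. An independent family of $2^{\kappa_i}$ subsets of $\kappa_i$ gives an isometric embedding of $\ell_1(\Gamma_i)$ into $\ell_\infty(\kappa_i)$. By Lemmas \ref{lemma:D} and \ref{lemma:norm}, $Z_i\oplus_1\ell_1(\Gamma_i)$ has a norm $N_i$ with the Daugavet property such that $\|\cdot\|\leq N_i\leq6\|\cdot\|$. The $\ell_1$-sum of these norms is the required renorming.

Conversely, let $N$ be a norm on $X$ with the Daugavet property and $c\|\cdot\|\leq N\leq\frac12\|\cdot\|$, where $c>0$. Since $\ell_1(\Gamma)$ has the RNP, $I$ is non-empty, and $Z=(\bigoplus_iZ_i)_{\ell_1}$ is rich in $(X,N)$ by Theorem \ref{theo:ksw}. For finite $F\subseteq I$ write $Z_F=\bigoplus_{i\in F}Z_i$. Let $(e_\gamma)$ be the unit vector basis of $\ell_1(\Gamma)$, and fix $0<\eps<c$.

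For $\gamma\in\Gamma$, the set $C_\gamma=\{z\in Z:N(e_\gamma+z)<1\}$ is bounded and contains $0$. Put $r_\gamma=\sup\{\|z\|:z\in C_\gamma\}$. Choose $z_\gamma\in C_\gamma$, a non-empty finite set $F_\gamma\subseteq I$ and a functional $\varphi_\gamma$ of norm one for the original norm, vanishing on all the summands outside $Z_{F_\gamma}$, such that $\varphi_\gamma(z_\gamma)>r_\gamma-\eps$. As the original norm is an $\ell_1$-sum,
\begin{equation}\label{eq:loc}
z\in C_\gamma,\quad\varphi_\gamma(z)>r_\gamma-\eps\quad\Longrightarrow\quad\dist_{\|\cdot\|}(z,Z_{F_\gamma})<\eps.
\end{equation}

There are at most $\lambda$ finite subsets $F$ of $I$, and at most $\lambda$ continuous real functions on each $Z_F$. Suppose that $|\Gamma|>\lambda$. Then there are $\gamma\neq\delta$ with $F_\gamma=F_\delta=F$ and
$$N(e_\gamma+z')=N(e_\delta+z')\qquad(z'\in Z_F).$$
Apply Lemma \ref{lemma:R} to $x=e_\delta-e_\gamma$, $y=e_\gamma+z_\gamma$ and $\varphi_\gamma$. We get $z\in C_\gamma$ with $\varphi_\gamma(z)>r_\gamma-\eps$ and
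$$N(e_\delta+z)>N(e_\delta-e_\gamma)+1-\eps\geq1+2c-\eps>1+\eps.$$
By \eqref{eq:loc} there is $z'\in Z_F$ with $N(z-z')<\eps/2$. Hence
$$N(e_\delta+z)<N(e_\gamma+z')+\eps/2<N(e_\gamma+z)+\eps<1+\eps,$$
which is a contradiction.
\end{proof}

\begin{example}
The bound $\dens(X^*)\leq\cc$ in Theorem \ref{theo:dual} cannot be improved. The space $X=C[0,1]\oplus c_0(\cc^+)$ contains $\ell_1$, and its dual is isomorphic to $\ell_1(\cc^+)\oplus_1\ell_1(\cc,L_1)$. This dual has density $\cc^+$, and by Theorem \ref{theo:L1} it has no Daugavet renorming.
\end{example}

\begin{remark}
We have not obtained a criterion valid for all Banach spaces. In particular, we do not know whether $L_1$ can be replaced in Theorem \ref{theo:linf}(1) by an arbitrary space with the Daugavet property. By Theorem \ref{theo:rich} it can if that space is separable and either $L$-embedded or complemented.
\end{remark}

\end{document}
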